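\documentclass[12pt,fleqn]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{examples}[definition]{Examples}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

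\title{Split $q$-difference modules and vector bundles\\ on the Tate curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $q$ be a complex number with $0<|q|<1$ and let $K$ be the field of convergent Laurent series. A $q$-difference module $M$ over $K$ defines a vector bundle $v(M)$ on the elliptic curve $E_q=\CC^*/q^{\ZZ}$. M.~van der Put and M.~Reversat proved ([vdP-R], Theorem 2.3) that {\it $v$ is a bijection, compatible with tensor products, from the isomorphism classes of split modules, with arbitrary rational slopes, to the isomorphism classes of vector bundles on $E_q$}. The subject of this paper is a short proof of that result, which is Theorem 2.6 below.

The earlier proofs rest on two classifications. In [vdP-R] the indecomposable pure modules are first listed, by means of the normal form of regular singular modules, factorization of operators, ramified extensions of $K$ and Galois descent. The list is then compared with Atiyah's list of indecomposable bundles ([At1]; see also the survey [vdP]). A second proof in [vdP-R] takes from [At1] only the structure of the bundles of degree 0, and adds a covering of $E_q$ and another descent. The version over $\CC((z))$, obtained before by Y.~Soibelman and V.~Vologodsky ([So-V], Section 3.2), is also a comparison of two lists. The case of slope 0 goes back to [B-G] and [Sau1]. Atiyah's list itself has a later proof by stability and the Fourier--Mukai transform ([H-P]).

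We use neither classification, and we treat all slopes at once. An indecomposable bundle is given by a $q$-difference operator $\Phi$ with coefficients holomorphic on $\CC^*$. A trace computation produces a differential operator $\nabla=z\frac{d}{dz}+X(z)$ such that
\[\nabla\Phi-\Phi\nabla=\lambda\Phi,\qquad \lambda=\mbox{degree}/\mbox{rank}.\]
A linear differential equation on $\CC^*$ can always be given constant coefficients. Once this is done, the relation forces $\Phi$ to have Laurent polynomial coefficients and to be pure of slope $\lambda$. This is the surjectivity of $v$. The injectivity comes from Riemann's theorem on removable singularities. Section 1 fixes the definitions and Section 2 contains the proof. In Section 3 the two classifications are recovered from it by linear algebra.

The ingredients are classical. The construction of $\nabla$ is Atiyah's proof ([At2]) of Weil's theorem on holomorphic connections ([We]), written out for matrices on $\CC^*$ and for any degree. In geometric terms $\nabla$ is a projectively flat connection; for these on complex tori see [Ma] and [Ha]. The way we exploit $\nabla$ is familiar for commuting differential and difference operators, see [Sch-S]. The definition of $v$ on a punctured disk is taken from J.~Sauloy ([Sau2], Section 2.1). Connections also occur in [B-G], Section 4, and [vdP-R], Section 6, where they are derived from a classification. Our contribution is to construct the connection first and to derive the theorem from it.

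\section{Difference modules and the functor $v$}

\subsection{Notation and three standard facts}

We write $\CC\{z\}$ for the valuation ring of $K$, $\ord$ for the order at 0, $O$ for the ring of holomorphic functions on $\CC^*$ and $pr:\CC^*\rightarrow E_q$ for the projection. The operators $\phi:f(z)\mapsto f(qz)$ and $\delta=z\frac{d}{dz}$ commute. They act on matrices entry by entry. Let $\ct(g)$ be the constant term of the Laurent series of $g\in O$. Since the numbers $(q^k-1)^{-1}$, $k\neq 0$, are bounded, one has
\begin{equation}\label{ct}
(\phi-1)O=\{g\in O\mid \ct(g)=0\}.
\end{equation}
Besides elementary complex analysis and algebra, we use the following.
\begin{itemize}
\item[(F1)] Holomorphic vector bundles on a non-compact Riemann surface are trivial ([For], Theorem 30.4).
\item[(F2)] Finitely generated ideals of $O$ are principal ([Ru], Theorem 15.15). Hence, by induction on $r$, finitely generated submodules of $O^r$ are free.
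\item[(F3)] Serre duality ([Se]). As $\frac{dz}{z}$ trivializes the canonical bundle of $E_q$, it says that for any vector bundle $V$ on $E_q$ the natural pairing
\[\Hom(V,O_{E_q})\times H^1(E_q,V)\rightarrow H^1(E_q,O_{E_q})\cong\CC\]
is non-degenerate.
\end{itemize}

\subsection{Pure and split modules}

A {\it difference module} over $K$, $O$ or $\CC[z,z^{-1}]$ is a free module of finite rank $r$ with a $\phi$-semilinear bijection $\Phi$. On a basis one has $\Phi=A\phi$ for an invertible matrix $A$. A change of basis $P$ replaces $A$ by $P^{-1}A\phi(P)$. A morphism from $A\phi$ to $A'\phi$ is a matrix $F$ over the ring in question with
\begin{equation}\label{mor}
FA=A'\phi(F).
\end{equation}

A {\it lattice} in a module $M$ over $K$ is the $\CC\{z\}$-span of a basis. The module $M$ is {\it pure of slope} $\lambda\in{\mathbb Q}$ if
\begin{equation}\label{pure}
\Phi^n\Lambda=z^{n\lambda}\Lambda\ \mbox{ for some lattice $\Lambda$ and some $n\geq 1$ with $n\lambda\in\ZZ$.}
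\end{equation}
On a basis of $\Lambda$ this means $\Phi^n=z^{n\lambda}C\phi^n$ with $C\in\GL_r(\CC\{z\})$. One may replace $n$ by any multiple. Therefore a direct sum of pure modules of one slope is pure, and so is any tensor product of pure modules. A module is {\it split} if it is a direct sum of pure modules.

\begin{remark}{\rm
In [vdP-R] purity is defined by the Newton polygon. The equivalence with (\ref{pure}) is well known, and we recall the reason. Let $e$ be a cyclic vector, with $\Phi^re+a_1\Phi^{r-1}e+\cdots+a_re=0$. The polygon has the single slope $\lambda$ if $\ord a_i\geq i\lambda$ for all $i$, with equality for $i=r$. Take $n$ with $n\lambda\in\ZZ$, adjoin $z^{1/n}$ and put $T=z^{-\lambda}\Phi$. Since $T^j$ is a constant multiple of $z^{-j\lambda}\Phi^j$, the condition says that the $\CC\{z^{1/n}\}$-lattice $\Lambda_e$ spanned by $e,\dots,T^{r-1}e$ satisfies $T\Lambda_e=\Lambda_e$. In that case $\Lambda_e\cap M$ satisfies (\ref{pure}). Conversely, if (\ref{pure}) holds, then the $T^je$, $j\in\ZZ$, have bounded denominators and span a lattice $\Lambda'$ with $T\Lambda'=\Lambda'$. The Cayley--Hamilton theorem on $\Lambda'/z^{1/n}\Lambda'$ and Nakayama's lemma give $\Lambda'=\Lambda_e$.}
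\end{remark}

\subsection{The vector bundle of a difference module}

For $N=(O^r,A\phi)$, let $v(N)$ be the vector bundle on $E_q$ whose sections over $U$ are the holomorphic solutions of $y(z)=A(z)y(qz)$ on $pr^{-1}U$. A vector bundle on $E_q$ is the same as a $q^{\ZZ}$-equivariant vector bundle on $\CC^*$. So, by (F1), $v$ is an equivalence from the difference modules over $O$ to the vector bundles on $E_q$.

For $M=(K^r,A\phi)$, choose a punctured disk $D$ around 0 on which $A$ and $A^{-1}$ are holomorphic, and define $v(M)$ by the solutions of the same equation on $D\cap pr^{-1}U$. For small $U$, a solution can be prescribed freely on one sheet of $pr^{-1}U$ lying in $D$, and the equation then determines it. Thus $v(M)$ is a vector bundle of rank $r$, independent of $D$. Evaluation at $z\in D$ identifies its fibre at $pr(z)$ with $\CC^r$. It follows that:

\smallskip\noindent
{\it The morphisms $v(M)\rightarrow v(M')$ are the solutions $F$ of {\rm (\ref{mor})} that are holomorphic on a small punctured disk. The morphisms $M\rightarrow M'$ are those that are moreover meromorphic at $0$.}

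\smallskip\noindent
In particular $v$ is a faithful functor. It commutes with direct sums and tensor products, since on both sides these are given by $A\oplus A'$ and $A\otimes A'$.

If $A\in\GL_r(\CC[z,z^{-1}])$, then one can take $D=\CC^*$, so $(K^r,A\phi)$ and $(O^r,A\phi)$ have the same bundle. The functor of [vdP-R] is defined by a particular matrix of this kind, namely that of $\Phi$ on a $\CC[z,z^{-1}]$-form $M_{global}$ of $M$. It therefore coincides with ours. We do not use the existence of this form; it is reproved in Corollary 3.1.

\section{Vector bundles and split modules}

\begin{lemma}
Let $H$ be a difference module over $O$ and $h\in H$. If $\ct(\ell(h))=0$ for every morphism $\ell:H\rightarrow(O,\phi)$, then $h\in(\Phi-1)H$.
\end{lemma}
\begin{proof}
Let ${\mathcal H}$ be the sheaf on $E_q$ whose sections over $U$ are all holomorphic sections of $H$ over $pr^{-1}U$. The sequence
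\[0\rightarrow v(H)\rightarrow{\mathcal H}\stackrel{\Phi-1}{\longrightarrow}{\mathcal H}\rightarrow 0\]
is exact, because for small $U$ an equation $(\Phi-1)x=y$ on $pr^{-1}U$ can be solved one sheet after the other, in both directions. Hence $h\in(\Phi-1)H$ if and only if its image $[h]\in H^1(E_q,v(H))$ is 0. This construction is functorial in $H$. Any morphism $v(H)\rightarrow O_{E_q}$ comes from some $\ell$, and so it sends $[h]$ to $[\ell(h)]$, which is 0 by (\ref{ct}). Now (F3) gives $[h]=0$.
\end{proof}

\begin{proposition}
Let $N=(O^r,A\phi)$ be indecomposable. Let $d\in\ZZ$ be the winding number of $\det A$ along the unit circle and put $\lambda=d/r$. There is an $X\in\Mat_r(O)$ such that $\nabla=\delta+X$ satisfies $\nabla\Phi-\Phi\nabla=\lambda\Phi$.
\end{proposition}
\begin{proof}
Make $H=\Mat_r(O)$ into a difference module by $\Phi_H(X)=A\phi(X)A^{-1}$ and put $G=\delta(A)A^{-1}$. The required relation is $\delta(A)+XA-A\phi(X)=\lambda A$, that is,
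\[(\Phi_H-1)X=G-\lambda .\]
The $O$-linear forms on $H$ are the maps $X\mapsto\tr(FX)$ with $F\in H$. Such a form is a morphism precisely when $A^{-1}FA=\phi(F)$, that is, when $F$ is an endomorphism of $N$. By Lemma 2.1 it suffices to prove
\begin{equation}\label{trace}
\ct\tr\big(F(G-\lambda)\big)=0\ \mbox{ for every endomorphism $F$ of $N$.}
\end{equation}
The coefficients of the characteristic polynomial of $F$ are invariant under $\phi$, hence constant. If this polynomial had two distinct roots, then a polynomial in $F$ would be an idempotent $\neq 0,1$ and $N$ would decompose. So $F$ is the sum of a scalar and a nilpotent endomorphism, and two cases remain.

\smallskip\noindent
(a) $F=1$. Here $\tr G=\delta(\det A)/\det A$ has constant term $d=r\lambda$.

\smallskip\noindent
(b) $F$ is nilpotent. Put $N_j=\ker F^j$. By (F2), $N/N_j\cong F^jN$ is free, so $N_j$ is a direct summand of $N$ and is finitely generated. Then $N_j/N_{j-1}\cong F^{j-1}N_j$ is free as well. Thus there is a change of basis $P\in\GL_r(O)$ adapted to the flag $\{N_j\}$. Since $\Phi N_j=N_j$ and $FN_j\subset N_{j-1}$, the matrices $\tilde A=P^{-1}A\phi(P)$ and $\tilde G=\delta(\tilde A)\tilde A^{-1}$ are block upper triangular and $P^{-1}FP$ is strictly so. Hence $\tr(FP\tilde GP^{-1})=0$. Differentiation of $A=P\tilde A\phi(P)^{-1}$ gives
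\[G=P\tilde GP^{-1}+Q-A\phi(Q)A^{-1},\ \mbox{ where }Q=\delta(P)P^{-1}.\]
Therefore $\tr(FG)=(1-\phi)\tr(FQ)$, which has constant term 0. Since also $\tr F=0$, this proves (\ref{trace}).
\end{proof}

\begin{proposition}
Let $N$ and $\lambda$ be as in Proposition {\rm 2.2} and write $\lambda=t/n$ with $n\geq 1$, $\gcd(t,n)=1$. Then $N$ has a basis on which the matrix of $\Phi$ lies in $\GL_r(\CC[z,z^{-1}])$ and the matrix of $z^{-t}\Phi^n$ lies in $\GL_r(\CC)$.
\end{proposition}
\begin{proof}
Let $Y$ be a multivalued fundamental matrix of $\nabla y=0$ on $\CC^*$. Its monodromy can be written as $Y\mapsto Ye^{-2\pi iR}$, where the eigenvalues of $R\in\Mat_r(\CC)$ have real part in $[0,1)$. Then $P=Yz^R$ lies in $\GL_r(O)$ and $\nabla(P)=PR$. On the basis formed by the columns of $P$ one has $\nabla=\delta+R$.

Suppose that an operator $T=B\phi^j$, with $B=\sum_kB_kz^k\in\Mat_r(O)$, satisfies $\nabla T-T\nabla=\mu T$ for a real number $\mu$. Then $\delta(B)+RB-BR=\mu B$, so
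\[RB_k-B_kR=(\mu-k)B_k\ \mbox{ for all }k\in\ZZ.\]
The eigenvalues of $Z\mapsto RZ-ZR$ are differences of eigenvalues of $R$ and have real part in $(-1,1)$. Hence $B_k=0$ unless $|k-\mu|<1$. Now apply this to $T=\Phi$, $\Phi^{-1}$ and $z^{-t}\Phi^n$, for which $\mu=\lambda$, $-\lambda$ and $-t+n\lambda=0$.
\end{proof}

\begin{examples}$\;$\\{\rm
(1) For $r=1$ one can write $A=cz^de^{\phi(f)-f}$ with $c\in\CC^*$ and $f\in O$, by (\ref{ct}). One may take $\nabla=\delta+\delta(f)$. The solution $P=e^{-f}$ of $\nabla y=0$ changes $A$ into $cz^d$.

\smallskip\noindent
(2) For $\Phi e_1=e_2$, $\Phi e_2=ze_1$ one has $\lambda=\frac12$ and one may take $\nabla e_1=0$, $\nabla e_2=\frac12e_2$. The denominator of the slope appears in the monodromy of $\nabla$. This is why no covering of $E_q$ is needed.}
\end{examples}

\begin{lemma}
Let $M,M'$ be pure modules over $K$ with slopes $\lambda\geq\lambda'$. Every morphism $F:v(M)\rightarrow v(M')$ comes from a morphism $M\rightarrow M'$. If $\lambda>\lambda'$, then $F=0$.
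\end{lemma}
\begin{proof}
Choose bases as in (\ref{pure}), with the same $n$ for $M$ and $M'$. Since $F$ commutes with $\Phi^n$, one has
\[F(q^nz)=z^{n(\lambda-\lambda')}\,C'(z)^{-1}F(z)\,C(z),\]
with $C,C'$ holomorphic and invertible at 0. So there are $b,\varepsilon>0$ such that $\|F(q^nz)\|\leq b\|F(z)\|$ for $0<|z|\leq\varepsilon$. Take an integer $s$ with $|q|^{ns}b\leq 1$. Then $\|z^sF(z)\|$ does not increase under $z\mapsto q^nz$. It is therefore bounded near 0 by its maximum on the annulus $|q|^n\varepsilon\leq|z|\leq\varepsilon$, and $F$ is meromorphic at 0. If $F\neq 0$, let $\ord F$ be the least order of its entries. The displayed equation gives $\ord F=n(\lambda-\lambda')+\ord F$, so $\lambda=\lambda'$.
\end{proof}

\begin{theorem}[van der Put, Reversat]
Every vector bundle on $E_q$ is isomorphic to $v(M)$ for a split difference module $M$ over $K$, and $M$ is unique up to isomorphism. The resulting bijection between isomorphism classes is compatible with tensor products.
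\end{theorem}
\begin{proof}
{\it Existence.} A vector bundle is a direct sum of indecomposable ones, so it suffices to consider $v(N)$ with $N$ an indecomposable module over $O$. Let $A\in\GL_r(\CC[z,z^{-1}])$ be the matrix of $\Phi$ given by Proposition 2.3. Then $M=(K^r,A\phi)$ satisfies (\ref{pure}) with $\Lambda=\CC\{z\}^r$, and $v(M)=v(N)$.

{\it Uniqueness.} Let $M=\oplus_\lambda M_\lambda$ and $M'=\oplus_\lambda M'_\lambda$, with $M_\lambda,M'_\lambda$ pure of slope $\lambda$ or zero. Let $F:v(M)\rightarrow v(M')$ be an isomorphism. By Lemma 2.5, the blocks of $F$ and of $F^{-1}$ that lower the slope are 0. Thus both are block triangular, and their diagonal blocks are inverse to each other. By the same lemma these blocks are meromorphic at 0. Hence $M_\lambda\cong M'_\lambda$ for every $\lambda$.

{\it Tensor products.} If $M,M'$ are split, then $M\otimes M'$ is split by Section 1.2, and $v(M\otimes M')\cong v(M)\otimes v(M')$ by Section 1.3.
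\end{proof}

\begin{remarks}$\;$\\{\rm
(1) Let $\Theta$ be the theta function with $\Theta(z)=-z\Theta(qz)$. The operator $\nabla-\lambda\,\delta(\Theta)/\Theta$ commutes with $\Phi$. It defines a connection on $v(N)$ with at most a simple pole at $pr(1)$, of the kind that [vdP-R], Theorem 6.3, constructs from the classification of pure modules.

\smallskip\noindent
(2) Theorem 2.3 of [vdP-R] is a statement over $\CC$, and Theorem 2.6 is all of it. Section 7 of that paper also discusses an analogue over non-archimedean fields of positive characteristic. Our proof uses monodromy and does not give that analogue.}
\end{remarks}

\section{Classification of pure modules and of vector bundles}

Fix a slope $t/n$ with $n\geq 1$, $\gcd(t,n)=1$, and put $\Psi=z^{-t}\Phi^n$. For $M$ pure of this slope, $M_{global}$ denotes the set of elements of $M$ killed by a non-zero polynomial in $\CC[\Psi]$, as in [vdP-R], Definition 1.8. For a split module one takes the direct sum over the slopes.

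\begin{corollary}
A pure module $M$ of slope $t/n$ has a basis on which the matrix of $\Phi$ lies in $\GL_r(\CC[z,z^{-1}])$ and the matrix $C$ of $\Psi$ is constant. The $\CC[z,z^{-1}]$-span of any such basis is $M_{global}$.
\end{corollary}
\begin{proof}
By the existence part of Theorem 2.6, $v(M)\cong v(M')$ for a direct sum $M'$ of modules having bases as in Proposition 2.3. By the uniqueness part, $M\cong M'$ and all these modules have slope $t/n$. This gives the basis.

For $0\neq L\in\CC[T]$ and $y_k\in\CC^r$ one has $L(\Psi)\sum z^ky_k=\sum z^kL(q^{nk}C)y_k$, and $L(q^{nk}C)$ is invertible for all but finitely many $k$. So $M_{global}\subset\CC[z,z^{-1}]^r$. Equality holds because each $z^k\CC^r$ is finite dimensional and stable under $\Psi$.
\end{proof}

The next statement contains the lists of [vdP-R], Corollary 1.6(2), and of [At1] (over $\CC$), in a form close to that of [So-V].

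\begin{corollary}
For $m\geq 1$ and $|q|<|c|\leq 1$ put
\[M(t/n,c,m)=K[\Phi,\Phi^{-1}]\,/\,K[\Phi,\Phi^{-1}](\Psi-c)^m.\]
Every pure module of slope $t/n$ is a direct sum of such modules, and the pairs $(c,m)$ that occur are unique up to order. The bundle $v(M(t/n,c,m))$ has rank $nm$ and degree $tm$. As $t/n$, $c$ and $m$ vary, these bundles are the indecomposable vector bundles on $E_q$, each occurring once.
\end{corollary}
\begin{proof}
Let $\DD=\CC[z,z^{-1}][\Phi,\Phi^{-1}]$, with $\Phi z=qz\Phi$. Choose integers $a,b$ with $an+bt=1$ and put $S=z^a\Phi^b$. From $\Psi z=q^nz\Psi$ and $\Psi\Phi=q^t\Phi\Psi$ one gets $\Psi S=qS\Psi$. Each of the families $\{S^k\Psi^l\}$ and $\{z^k\Phi^j\Psi^l\}$, with $k,l\in\ZZ$ and $0\leq j<n$, runs once through the monomials of $\DD$, up to non-zero constants. Let $W$ be a finite dimensional vector space on which $\Psi$ acts with eigenvalues in $\{|q|<|c|\leq 1\}$. Then
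\begin{equation}\label{ind}
I(W):=\DD\otimes_{\CC[\Psi,\Psi^{-1}]}W=\bigoplus_{k\in\ZZ}S^kW=\bigoplus_{j=0}^{n-1}\CC[z,z^{-1}]\otimes_{\CC}\Phi^jW .
\end{equation}
Each $\Phi^jW$ is stable under $\Psi$. So $K\otimes_{\CC[z,z^{-1}]}I(W)$ is pure of slope $t/n$ and dimension $n\dim W$, and its global module is $I(W)$ by Corollary 3.1. The eigenvalues of $\Psi$ on $S^kW$ are $q^k$ times those on $W$. Hence $W$ is recovered as the sum of the generalized eigenspaces $\Eig(c)$ of $\Psi$ with $|q|<|c|\leq 1$.

Conversely, let $M$ be pure of slope $t/n$ and define $W\subset M$ as this sum. By Corollary 3.1, $W$ has finite dimension and $M_{global}=\oplus_{c\in\CC^*}\Eig(c)$. Since $S$ maps $\Eig(c)$ onto $\Eig(qc)$, one has $M_{global}=\oplus_kS^kW$, which is $I(W)$ by (\ref{ind}). Thus $M$ and $W$ determine each other, compatibly with direct sums. The first assertion is now the Jordan normal form of $\Psi$ on $W$, and the last one follows from Theorem 2.6.

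Finally, on a basis of $M(t/n,c,m)$ as in Corollary 3.1, the determinant of the matrix of $\Phi$ is a monomial $c'z^d$. Since the matrix of $\Psi$ is constant, $d=tm$. A non-zero meromorphic section $y$ of the determinant bundle satisfies $y(z)=c'z^dy(qz)$. By the argument principle on a fundamental annulus, its divisor has degree $d$.
\end{proof}

\vspace{1cm}

\noindent{\bf References}\\

\noindent [At1] M.F.~Atiyah - {\it Vector bundles over an elliptic curve} - Proc. London Math. Soc. (3) {\bf 7}, 1957, 414-452.\\
\noindent [At2] M.F.~Atiyah - {\it Complex analytic connections in fibre bundles} - Trans. Amer. Math. Soc. {\bf 85}, 1957, 181-207.\\
\noindent [B-G] V.~Baranovsky and V.~Ginzburg - {\it Conjugacy classes in loop groups and $G$-bundles on elliptic curves} - Internat. Math. Res. Notices 1996, no. 15, 733-751.\\
\noindent [For] O.~Forster - {\bf Lectures on Riemann Surfaces} - Graduate Texts in Math. {\bf 81}, Springer Verlag, 1981.\\
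\noindent [Ha] J.~Hano - {\it A geometrical characterization of a class of holomorphic vector bundles over a complex torus} - Nagoya Math. J. {\bf 61}, 1976, 197-202.\\
\noindent [H-P] G.~Hein and D.~Ploog - {\it Fourier-Mukai transforms and stable bundles on elliptic curves} - Beitr\"age Algebra Geom. {\bf 46}, 2005, 423-434.\\
\noindent [Ma] Y.~Matsushima - {\it Heisenberg groups and holomorphic vector bundles over a complex torus} - Nagoya Math. J. {\bf 61}, 1976, 161-195.\\
\noindent [vdP] M.~van der Put - {\it Analytic $q$-difference equations} - arXiv:math/0612592.\\
\noindent [vdP-R] M.~van der Put and M.~Reversat - {\it Galois theory of $q$-difference equations} - Ann. Fac. Sci. Toulouse Math. (6) {\bf 16}, 2007, 665-718; arXiv:math/0507098 (numbering as in the arXiv text).\\
\noindent [Ru] W.~Rudin - {\bf Real and Complex Analysis} - third edition, McGraw-Hill, 1987.\\
\noindent [Sau1] J.~Sauloy - {\it Galois theory of fuchsian $q$-difference equations} - Ann. Sci. \'Ec. Norm. Sup. (4) {\bf 36}, 2003, 925-968.\\
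\noindent [Sau2] J.~Sauloy - {\it \'Equations aux $q$-diff\'erences et fibr\'es vectoriels holomorphes sur la courbe elliptique $\CC^*/q^{\ZZ}$} - arXiv:0711.4031.\\
\noindent [Sch-S] R.~Sch\"afke and M.F.~Singer - {\it Consistent systems of linear differential and difference equations} - J. Eur. Math. Soc. {\bf 21}, 2019, 2751-2792.\\
\noindent [Se] J.-P.~Serre - {\it Un th\'eor\`eme de dualit\'e} - Comment. Math. Helv. {\bf 29}, 1955, 9-26.\\
\noindent [So-V] Y.~Soibelman and V.~Vologodsky - {\it Non-commutative compactifications and elliptic curves} - arXiv:math/0205117.\\
\noindent [We] A.~Weil - {\it G\'en\'eralisation des fonctions ab\'eliennes} - J. Math. Pures Appl. {\bf 17}, 1938, 47-87.

\end{document}
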